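\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cost}{\mathsf{c}}
\newcommand{\dist}{\mathrm{d}_X}
\newcommand{\Ahl}{\mathrm{Ahl}}
\newcommand{\Nev}{\mathrm{Nev}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Generating currents by a generic entire curve]{Generating Ahlfors and Nevanlinna currents\\ by a generic entire curve}
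\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact complex manifold with the Runge approximation property on discs. We prove that the concentric discs of a generic entire curve in $X$ generate all Ahlfors currents, together with every Nevanlinna current that any dense entire curve generates. If $X$ is projective, ``dense'' can be weakened to ``Zariski dense''. On homogeneous manifolds, such as $\PP^n$ and complex tori, Ahlfors and Nevanlinna currents coincide, and a generic curve generates all of them in both senses. On the blow-up of $\PP^n$ at a point, no entire curve generates all Nevanlinna currents. This answers a question of Chen, Forn{\ae}ss and Xie.
\end{abstract}

\maketitle

\section{\bf Introduction}

Value distribution theory measures the growth of an entire curve in two ways: through Nevanlinna's characteristic function \cite{Nev25}, and through the lengths and areas of Ahlfors' theory \cite{Ahl35}. Each leads to a class of positive closed currents. Nevanlinna currents are the main tool in McQuillan's work on the Green--Griffiths conjecture \cite{McQ98}, and Ahlfors currents underlie Duval's quantitative Brody lemma \cite{Duv08}.

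\smallskip
We first fix the notation. Let $X$ be a connected compact complex manifold of dimension $n\ge1$, with a Hermitian form $\omega$ and the associated distance $\dist$. Write $\D(c,r)$ for the disc of center $c$ and radius $r$, and put $\D_r=\D(0,r)$, $\D=\D_1$, $\T=\partial\D$. A \emph{disc} in $X$ is a holomorphic map $f$ from a neighborhood of $\Db$ to $X$; its \emph{center} is $f(0)$. Write $f^*\omega=|f'|^2dA$ and $G(z)=\log(1/|z|)$. For a smooth real $(1,1)$-form $\eta$, set
\[
A_f(\eta)=\int_\D f^*\eta,\qquad \ell_f=\int_\T|f'|\,|dz|,
\]
\[
T_f(\eta)=\int_0^1A_{f(s\,\cdot)}(\eta)\frac{ds}{s}=\int_\D G\,f^*\eta,\qquad
L_f=\int_0^1\ell_{f(s\,\cdot)}\frac{ds}{s}=\int_\D|f'|\frac{dA}{|z|}.
\]
The masses are $\|A_f\|=A_f(\omega)$ and $\|T_f\|=T_f(\omega)$. An \emph{Ahlfors current} is a weak limit of $A_{f_j}/\|A_{f_j}\|$, for nonconstant discs $f_j$ with $\ell_{f_j}/\|A_{f_j}\|\to0$. A \emph{Nevanlinna current} is a weak limit of $T_{f_j}/\|T_{f_j}\|$, for nonconstant discs with $L_{f_j}/\|T_{f_j}\|\to0$. We denote the two sets of currents by $\Ahl(X)$ and $\Nev(X)$.

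An entire curve $F\colon\C\to X$ \emph{generates} such a current if one can take the concentric discs $f_j=F(r_j\,\cdot)$, with $r_j\to\infty$. By Ahlfors' lemma, every nonconstant $F$ generates at least one current of each kind (see \cite[\S2]{Xie24}).

\smallskip
Huynh and Xie \cite{HX21} found that one entire curve can generate cohomologically different currents. Sibony then suggested that in $\PP^n$, or in a torus, a single curve should generate all Ahlfors currents (see \cite{Xie24,CFX25}). The natural setting for this problem is the following one.

\begin{defi}[\cite{CFX25}]
$X$ has the \emph{Runge approximation property on discs} if every disc in $X$ is a uniform limit on $\Db$ of holomorphic maps $\C\to X$.
\end{defi}

This holds for Oka manifolds \cite{For17} and for Oka-1 manifolds, which include all rationally connected projective manifolds \cite{DGX26}. For such $X$, Xie \cite{Xie24} obtained all Ahlfors and Nevanlinna currents from one curve by using discs with varying centers. For tori, Wu and Xie \cite{WX25} obtained all their cohomology classes from concentric discs. Sibony's conjecture was then proved by Chen, Forn{\ae}ss and Xie.

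\begin{thm}[{\cite[Main Theorem]{CFX25}}]\label{thm:CFX}
If $X$ has the Runge approximation property on discs, then some entire curve generates all Ahlfors currents on $X$.
\end{thm}

Their proof amplifies a disc by passing from $f(z)$ to $f(z^k)$. This multiplies $A_f$ by $k$ but leaves $T_f$ unchanged, and they left the following question open.

\begin{ques}[{\cite[Question 5.1]{CFX25}}]\label{q:main}
If $X$ has the Runge approximation property on discs, does some entire curve generate all Nevanlinna currents on $X$?
\end{ques}

Xie conjectured a positive answer for compact Oka manifolds \cite[Conjecture 1.8]{Xie24}. However, the First Main Theorem gives an obstruction. It is the same one that makes the Nevanlinna currents of Zariski dense curves nef \cite{McQ98}.

\begin{pro}\label{pro:blowup}
The blow-up of $\PP^n$ at a point, $n\ge2$, is an Oka manifold on which no entire curve generates all Nevanlinna currents.
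\end{pro}

The real problem is therefore to find which Nevanlinna currents are accessible, and whether one curve reaches all of these.

\begin{defi}
A Nevanlinna current is \emph{movable} if, for every $x\in X$, it can be obtained from discs $f_j$ with $f_j(0)=x$ and $\|T_{f_j}\|\to\infty$. The set of movable currents is denoted by $\Mov(X)$.
\end{defi}

The next result needs no approximation property. An entire curve is called \emph{dense} if its image is dense in the usual topology.

\begin{thm}\label{thm:dense}
Let $F\colon\C\to X$ be an entire curve. Assume that $F$ is dense, or that $X$ is projective and $F$ is Zariski dense. Then every Nevanlinna current generated by $F$ is movable.
\end{thm}

We give the space $\mathcal O(\C,X)$ the compact-open topology, which is completely metrizable. A property holds for a \emph{generic} curve if it holds on a dense $G_\delta$ set.

\begin{thm}[Main Theorem]\label{thm:main}
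Let $X$ be a compact complex manifold with the Runge approximation property on discs. A generic entire curve $F\colon\C\to X$ is dense and has the following properties.
\begin{enumerate}
\item $F$ generates all Ahlfors currents on $X$.
\item The Nevanlinna currents generated by $F$ are exactly the movable ones. Hence $F$ generates every Nevanlinna current that is generated by some dense entire curve or, if $X$ is projective, by some Zariski dense entire curve.
\item For every $\cS\in\Ahl(X)$ and every $\cT\in\Mov(X)$, one sequence of radii generates both $\cS$ as an Ahlfors current and $\cT$ as a Nevanlinna current.
\end{enumerate}
\end{thm}

Part (1) contains Theorem~\ref{thm:CFX}, and part (2) is optimal, since no dense curve generates more. In particular, a dense curve as in Question~\ref{q:main} exists if and only if $\Nev(X)=\Mov(X)$. This condition holds in the cases that Sibony singled out.

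\begin{thm}\label{thm:hom}
If $X$ is a compact homogeneous complex manifold, for instance $\PP^n$ or a torus, then
\[
\Ahl(X)=\Nev(X)=\Mov(X).
\]
A generic entire curve generates each of these currents, both as an Ahlfors current and as a Nevanlinna current.
\end{thm}

Our proofs adapt ideas from three sources:
\begin{itemize}
\item[(i)] the attaching of discs to the boundary of a disc, and envelopes of disc functionals, due to Poletsky \cite{Pol93}, Bu--Schachermayer \cite{BS92} and Rosay \cite{Ros03} (see also \cite{DF12});
\item[(ii)] the use of Hahn--Banach duality for positive currents, as in Duval--Sibony \cite{DS95};
\item[(iii)] the regularization of plurisubharmonic functions with the scale as an extra variable, due to Kiselman and Demailly (see \cite{Dem94}).
\end{itemize}
Envelopes of $T_f(\eta)$, for closed $\eta$, appear in \cite{Mag11,LSWZ26}, where they are quasi-plurisubharmonic. The length-area condition forces us to add a multiple of $L_f$. The resulting envelope satisfies only a weaker inequality, and this is the main difficulty.

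\medskip
Section~\ref{sec:glue} contains the gluing lemma, and Section~\ref{sec:dual} describes movable currents by duality. Theorem~\ref{thm:dense} is proved in Section~\ref{sec:dense}, and the Main Theorem in Section~\ref{sec:main}. Section~\ref{sec:hom} proves Theorem~\ref{thm:hom} and Proposition~\ref{pro:blowup}. Section~\ref{sec:open} lists what remains open.

\section{\bf A Gluing Technique along the Boundary}\label{sec:glue}

Let $\sigma$ be the normalized arc length on $\T$, and let $dd^c=\frac{i}{\pi}\partial\bar\partial$. Jensen's formula then reads
\[
\int_\T v\,d\sigma-v(0)=\int_\D G\,dd^cv.
\]
We fix smooth real $(1,1)$-forms $\eta_1=\omega,\eta_2,\dots$ that are dense in the uniform norm. They detect the weak convergence of positive currents.

\subsection{Sprays}
The following is Royden's extension theorem \cite{Roy74}, applied to the graph of $f$.

\begin{lem}\label{lem:royden}
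For every disc $f$ there are a neighborhood $U$ of $\Db$, a ball $B\subset\C^n$ centered at $0$, and a holomorphic map $\Gamma\colon U\times B\to X$ such that $\Gamma(\cdot,0)=f$ and $\partial_t\Gamma(z,t)$ is everywhere invertible.
\end{lem}

Taking the center as the parameter, we embed any disc $g$ in a holomorphic family of discs $g^x$. Here $x$ runs over a neighborhood $O$ of $g(0)$, we have $g^x(0)=x$ and $g^{g(0)}=g$, and $x\mapsto g^x(w)$ is locally biholomorphic for each $w\in\Db$.

\subsection{Attaching Discs to a Disc}
Let $f$ be a disc, and let $(g_i^x)_{x\in O_i}$ be finitely many families as above. Let $\chi_i\colon\C\to[0,1]$ be smooth functions with disjoint compact supports, such that $f(\Db\cap\supp\chi_i)\subset O_i$. The disc \emph{attached} at $\zeta\in\T$ is
\[
g_\zeta(w)=g_i^{f(\zeta)}\big(\chi_i(\zeta)w\big)\quad\text{if }\zeta\in\supp\chi_i,
\]
and $g_\zeta\equiv f(\zeta)$ if $\zeta$ lies in none of the supports.

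\begin{lem}\label{lem:glue}
There are discs $h_k$ with $h_k(0)=f(0)$, converging to $f$ locally uniformly in $\D$, such that:
\begin{enumerate}
\item[(a)] $T_{h_k}\to T_f+\int_\T T_{g_\zeta}d\sigma$ and $\limsup L_{h_k}\le L_f+\int_\T L_{g_\zeta}d\sigma$;
\item[(b)] $A_{h_k}/k\to\int_\T A_{g_\zeta}d\sigma$ and $\limsup\ell_{h_k}/k\le\int_\T\ell_{g_\zeta}d\sigma$;
\item[(c)] for each $\zeta$, every point of $g_\zeta(\T)$ is a limit of points of $h_k(\T)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\Gamma$ for $f$ from Lemma~\ref{lem:royden}, with $B$ small. On $\Db\times\Db\times\overline B$ define
\[
\Phi(z,w,t)=g_i^{\Gamma(z,t)}\big(\chi_i(z)w\big)\quad\text{for }z\in\supp\chi_i,\qquad \Phi(z,w,t)=\Gamma(z,t)\quad\text{elsewhere}.
\]
The map $\Phi$ is smooth, and holomorphic in $(w,t)$. Moreover $\Phi_t$ is invertible and $\Phi(z,0,t)=\Gamma(z,t)$. So $\alpha=\Phi_t^{-1}\Phi_{\bar z}$ vanishes for $w=0$, and $|\alpha|+|\alpha_t|\le C|w|$. The map $\tilde h_k(z)=\Phi(z,z^k,v(z))$ is holomorphic exactly when $\partial_{\bar z}v=-\alpha(z,z^k,v)$.

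Let $\mathcal C$ be the Cauchy transform on $\D$, normalized to vanish at $0$. It maps $L^4$ boundedly to $W^{1,4}\subset C^0(\Db)$. Since $\|z^k\|_{L^4}\to0$, the map $v\mapsto-\mathcal C[\alpha(z,z^k,v)]$ is a contraction of $C^0(\Db,\overline B)$ for large $k$. Its fixed point $v_k$ satisfies $v_k(0)=0$ and $\|v_k\|_{W^{1,4}}\to0$. Thus $\tilde h_k$ is holomorphic in $\D$, and
\[
\tilde h_k'=kz^{k-1}\Phi_w+E_k,\qquad E_k=\Phi_z+\Phi_t\,\partial_zv_k,
\]
where the derivatives of $\Phi$ are evaluated at $(z,z^k,v_k)$. Here $\Phi_z\to f'$ boundedly, and the last term tends to $0$ in $L^4$. Since $G\in L^2$ and $1/|z|\in L^{4/3}$, the term $E_k$ contributes $T_f$ and $L_f$ to the limits in (a). The cross terms in $T$ tend to $0$, because $k|z|^{k-1}G\to0$ boundedly. The terms of $A_{\tilde h_k}$ that involve $E_k$ are $o(k)$.

For the first term, substitute $w=z^k$. The measures
\[
k^2|z|^{2k-2}G\,dA,\qquad k|z|^{k-2}dA,\qquad k|z|^{2k-2}dA,\qquad |z|^{k-1}|dz|
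\]
become $G(w)dA$, $dA/|w|$, $dA$ and $|dw|$, each averaged over the $k$ roots of $w$. These roots equidistribute to $\sigma$, and $\Phi(\zeta,\cdot,0)=g_\zeta$. This gives (a) and the first half of (b) for $\tilde h_k$.

Finally, $\int_\D|\partial_zv_k|\,dA\to0$. So we can choose $s_k<1$ with $k(1-s_k)\to0$ and $\int_{|z|=s_k}|\partial_zv_k|\,|dz|=o(k)$. Put $h_k=\tilde h_k(s_k\,\cdot)$. This changes $T$ by $o(1)$ and $A$ by $o(k)$, and it decreases $L$. Since $s_k^k\to1$, the same substitution gives the second half of (b). The curves $\{(z,z^k):|z|=s_k\}$ become dense in $\T^2$, which gives (c).
\end{proof}

A \emph{cost} is a functional
\[
\cost(f)=T_f(\eta)+ML_f,
\]
where $\eta$ is a smooth real $(1,1)$-form, not necessarily closed, and $M\ge0$.

\begin{lem}\label{lem:select}
Let $f$ be a disc, let $\cost_1,\dots,\cost_p$ be costs, and let $\psi_1,\dots,\psi_p$ be continuous functions on $\T$. Assume that for each $\zeta\in\T$ some disc $g$ centered at $f(\zeta)$ satisfies $\cost_j(g)<\psi_j(\zeta)$ for all $j$. Then for every $\delta>0$ there are discs $h_k$ with $h_k(0)=f(0)$, converging to $f$ locally uniformly in $\D$, such that
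\[
\cost_j(h_k)<\cost_j(f)+\int_\T\psi_j\,d\sigma+\delta\qquad(1\le j\le p).
\]
\end{lem}

\begin{proof}
The costs of $g^x$ are continuous in $x$. So we can divide $\T$ into finitely many arcs $I_i$, and find families $g_i^x$ with $\cost_j(g_i^{f(\zeta)})<\psi_j(\zeta)$ on $\overline{I_i}$. Take $\chi_i$ supported near a closed subarc of $I_i$, and equal to $1$ on all of $I_i$ but a set of very small measure. The costs of the attached discs are bounded independently of this choice, so Lemma~\ref{lem:glue}(a) applies.
\end{proof}

\section{\bf A Dual Characterization of Movable Currents}\label{sec:dual}

The \emph{envelope} of a cost $\cost$ is
\[
V(x)=\inf\{\cost(f): f\text{ a disc},\ f(0)=x\}.
\]
Constant discs show that $-\infty\le V\le0$. The families $g^x$ show that $V$ is upper semicontinuous. Applying Lemma~\ref{lem:select} to continuous functions $\psi>V\circ f$, we obtain
\begin{equation}\label{eq:V}
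V(f(0))\le\cost(f)+\int_\T V\circ f\,d\sigma
\end{equation}
for every disc $f$. By rescaling and Fatou's lemma, this also holds if $f$ is continuous on $\Db$ and holomorphic in $\D$, with $\|T_f\|$ and $L_f$ finite.

Suppose that $\gamma$ takes values in a fixed relatively compact part of a chart. Then $\|T_\gamma\|\le C\int|\gamma-\gamma(0)|^2d\sigma\le C'L_\gamma$, and hence
\begin{equation}\label{eq:Vchart}
V(\gamma(0))\le CL_\gamma+\int_\T V\circ\gamma\,d\sigma.
\end{equation}

\begin{pro}\label{pro:dual}
For a positive current $\cT$ of bidimension $(1,1)$ and mass $1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\cT$ is a movable Nevanlinna current;
\item[(ii)] every cost $T_f(\eta)+ML_f$ with $\cT(\eta)<0$ has envelope $V\equiv-\infty$.
\end{enumerate}
\end{pro}

\begin{proof}
{\bf (i) $\Longrightarrow$ (ii):} The discs at $x$ that define $\cT$ have cost $(\cT(\eta)+o(1))\|T_{f_j}\|\to-\infty$.

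\smallskip\noindent
{\bf (ii) $\Longrightarrow$ (i):} Fix $x$. Let $\mathcal K$ be the closure of $\{(T_f,b): f(0)=x,\ b\ge L_f\}$ in the product of $\mathbb R$ with the space of real currents, endowed with the weak topology. Given two discs centered at $x$, attach them to the constant disc along complementary arcs. Lemma~\ref{lem:glue}(a) then shows that $\mathcal K$ is convex.

Suppose that $(j\cT,0)\notin\mathcal K$ for some $j\ge1$. The Hahn--Banach theorem gives $\eta$ and $M\in\mathbb R$ with
\[
j\cT(\eta)<\inf\{T_f(\eta)+Mb: f(0)=x,\ b\ge L_f\}.
\]
Since $b$ can be arbitrarily large, $M\ge0$. The right side is therefore $V(x)\le0$. So $\cT(\eta)<0$ and $V(x)>-\infty$, contrary to (ii).

Hence for each $j$ there is a disc $f_j$ centered at $x$ with $L_{f_j}<1$ and $|T_{f_j}(\eta_i)-j\cT(\eta_i)|<1$ for $i\le j$. These discs prove (i).
\end{proof}

In particular $\Mov(X)$ is compact and convex. For $\Ahl(X)$, convexity is a theorem of Cattalani \cite{Cat25}.

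\section{\bf Dense Entire Curves Generate Only Movable Currents}\label{sec:dense}

Throughout this section we fix a cost $\cost(f)=T_f(\eta)+ML_f$, with envelope $V$. Unless stated otherwise, constants depend only on $X,\omega,\eta,M$. Our goal is to show that $V$ has logarithmic poles along any entire curve whose cost decreases linearly with its characteristic function.

\begin{pro}\label{pro:poles}
Suppose that $F\colon\C\to X$ generates a Nevanlinna current $\cT$ with $\cT(\eta)<0$. Then there are $c,C'>0$, depending also on $\cT$, such that
\[
V(y)\le c\log\dist\big(y,F(\C)\big)+C'\qquad(y\in X).
\]
\end{pro}

For dense $F$ this gives $V\equiv-\infty$. So the first case of Theorem~\ref{thm:dense} follows from Propositions~\ref{pro:poles} and~\ref{pro:dual}.

\subsection{Technical preparations}
We use the standard mean value inequality \cite[Lemma 4.3.1]{MS12}. There is $\hbar>0$ such that a holomorphic map $f\colon\D(z,\rho)\to X$ of area at most $\hbar$ satisfies
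\begin{equation}\label{eq:reg}
|f'|\le C\sqrt\hbar/\rho\quad\text{on }\D(z,3\rho/4).
\end{equation}
We take $\hbar$ so small that the image of the smaller disc has very small diameter, compared with a fixed finite atlas. Cauchy's estimates in a chart then give
\begin{equation}\label{eq:reg2}
\sup\nolimits_{\D_{1/2}}|f'|\le CL_f\qquad\text{for every disc with }\|A_f\|\le\hbar.
\end{equation}

Put $\tau_a(z)=(z+a)/(1+\bar az)$ and $G(a,z)=G(\tau_a^{-1}z)$. For a disc $f$, let
\[
u(z)=\int_\D G(z,b)\,f^*\omega(b).
\]
Then $u\ge0$, $u|_\T=0$, $dd^cu=-f^*\omega$ and $u(0)=\|T_f\|$. The curvature of $TX$ is bounded, so there is $C_1$ such that
\begin{equation}\label{eq:subh}
\log|v|-C_1u\ \text{ is subharmonic for every holomorphic section $v$ of $f^*TX$ or of its dual.}
\end{equation}

We need a quantitative form of Lemma~\ref{lem:royden}.

\begin{lem}\label{lem:spray}
Let $\mathbb B$ be the unit ball of $\C^n$. For every disc $f$ there is a holomorphic map $\Gamma\colon\D_{1/2}\times\mathbb B\to X$ such that:
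\begin{enumerate}
\item[(a)] $\dist(\Gamma(z,t),f(z))\le|t|$;
\item[(b)] in the charts of the fixed atlas, $|\partial_z\Gamma-f'|\le C|t|$ and $|\partial_t\Gamma|\le C$;
\item[(c)] for $0<\delta\le1$, each point within distance $\delta e^{-C(\|T_f\|+1)}$ of $f(0)$ equals $\Gamma(0,t)$ for some $|t|<\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The equation.} Let $\kappa_i$ be the charts, and let $\theta_i$ be a subordinate partition of unity. For $y$ near $x$, the vector
\[
\sum_i\theta_i(x)\,d\kappa_i(x)^{-1}\big(\kappa_i(y)-\kappa_i(x)\big)\in T_xX
\]
is smooth in $x$ and holomorphic in $y$, and its $y$-derivative at $y=x$ is the identity. Let $\exp_x$ be the inverse map. In coordinates, $\exp_xv=x+v+R(x,v)$, with $R$ holomorphic in $v$ and $R=O(|v|^2)$. Hence, for a small section $v$ of $f^*TX$, the map $\exp_fv$ is holomorphic exactly when
\begin{equation}\label{eq:dbar}
\partial_{\bar z}v=b(f,v)\,\overline{f'},\qquad b=-(I+R_v)^{-1}R_{\bar x}.
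\end{equation}
The coefficient $b$ is holomorphic in $v$ and uniformly $O(|v|^2)$.

\emph{A frame.} By the Wiener--Masani factorization theorem, $f^*TX$ has a holomorphic frame $\mathsf e\colon\C^n\to f^*TX$ over $\D$ that is continuous on $\Db$ and unitary on $\T$ (see \cite{WM57}, \cite[Proposition 6.1]{BR03}). Such frames are also used to vary discs in \cite{LSWZ26}. By \eqref{eq:subh} and the maximum principle, $\|\mathsf e\|$ and $\|\mathsf e^{-1}\|$ are at most $e^{C_1u}$.

\emph{A damping factor.} For $z\in\D_{3/4}$, let $\rho(z)$ be the largest $\rho\le1/8$ for which $f$ has area at most $\hbar$ on $\D(z,\rho)$. The function $\rho$ is $1$-Lipschitz, and $|f'|\le C/\rho$. If $\rho(z)<1/8$, this area equals $\hbar$, and so $u(z)\ge\hbar\log(1/4\rho(z))$. In all cases
\[
1/\rho\le8e^{u/\hbar}.
\]
By \eqref{eq:reg} and Jensen's formula, the mean of $u$ over $\D(z,\rho(z)/2)$ is at least $u(z)-C$.

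Put $\kappa=3C_1+2/\hbar$. The weight $-2\kappa u$ is subharmonic. So the Ohsawa--Takegoshi theorem \cite{OT87} gives a holomorphic function $\vartheta$ on $\D$ with
\[
\vartheta(0)=e^{-\kappa u(0)},\qquad\int_\D|\vartheta|^2e^{2\kappa u}dA\le C.
\]
Apply the submean inequality to $\log|\vartheta|$ on $\D(z,\rho(z)/2)$, and use the concavity of the logarithm. On $\D_{3/4}$ we get
\[
|\vartheta|\le Ce^{-\kappa u}/\rho\le C\rho\,e^{-3C_1u}.
\]

\emph{Solving.} Substitute $v=\vartheta\,\mathsf e\,\xi$, with $\xi\colon\D_{3/4}\to\C^n$. Equation \eqref{eq:dbar} becomes $\partial_{\bar z}\xi=\beta(z,\xi)$. Here $\beta$ is holomorphic in $\xi$ on a ball of fixed radius, and
\[
|\beta|\le C|\vartheta|e^{3C_1u}|f'|\,|\xi|^2\le C|\xi|^2.
\]
Let $\mathcal C$ be the normalized Cauchy transform on $\D_{3/4}$. For $t$ in a fixed small ball, the equation $\xi=t+\mathcal C[\beta(z,\xi)]$ is solved by contraction. The solution is holomorphic in $t$, and satisfies $|\xi|\le2|t|$ and $\xi(0)=t$.

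Put $\Gamma=\exp_f(\vartheta\,\mathsf e\,\xi)$. It is holomorphic, and $\dist(\Gamma,f)\le C|t|\rho$. Cauchy's estimates on $\D(z,\rho(z)/2)$ give (b). Also
\[
\Gamma(0,t)=\exp_{f(0)}\big(\vartheta(0)\mathsf e(0)t\big),\qquad \|(\vartheta(0)\mathsf e(0))^{-1}\|\le e^{(\kappa+C_1)\|T_f\|}.
\]
After rescaling $t$ by a constant, we get (a) and (c).
\end{proof}

\subsection{A Growth Estimate for the Envelope}
For $w\le0$, put
\[
m(x,w)=\max\Big\{w,\ \sup_{\dist(y,x)\le e^w}V(y)\Big\}.
\]
We want to bound $m$ at the center of a disc $f$, at a scale $w\approx-C\|T_f\|$. Deforming the whole disc at once gives no control of $L$. We shall instead deform it on hyperbolic discs of fixed radius, and add up the errors.

\subsection*{Trick 1: Smooth the Envelope at Each Scale}
Let $m_i$ be defined like $m$, using the Euclidean distance of the $i$-th chart. It is defined for $x$ in a fixed neighborhood of $\supp\theta_i$ and $w\le w_0$. We shrink these neighborhoods and decrease $w_0$ finitely many times without mention.

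Let $\chi(t,\tau)$ be a smooth probability density on $\C^n\times\mathbb R$, radial in $t$, and supported in $\{|t|<1/2\}\times(0,1)$. Put
\[
W_i(x,w)=\int m_i(x+e^wt,\,w+\tau)\,\chi(t,\tau)\,dt\,d\tau,\qquad W=\sum_i\theta_iW_i.
\]

\begin{lem}\label{lem:W}
The functions $W_i$ and $W$ are smooth and nondecreasing in $w$, and take values in $[w,0]$. They lie between $m(x,w-C_0)$ and $m(x,w+C_0)$, for a constant $C_0\ge0$. If $\gamma$ and $h$ are holomorphic, and $(\gamma,\re h)$ takes values in the domain of $W_i$, then
\begin{align}
W_i(\gamma(0),\re h(0))&\le\int_\T W_i(\gamma,\re h)\,d\sigma+C(L_\gamma+L_{e^h}),\label{eq:lin}\\
\Delta\big[W_i(\gamma,\re h)\big]&\ge-Ce^{\re h/3}\big(e^{-2\re h}|\gamma'|^2+|h'|^2\big).\label{eq:hess}
\end{align}
Moreover, $W+Ce^{w/3}$ is convex in $w$, and $|W_i-W_j|\le C$ wherever both are defined.
\end{lem}

\begin{proof}
The balls of center $x+e^wt$ and radius $e^{w+\tau}$ increase with $w$. They contain the ball of center $x$ and radius $e^w/2$, and they lie in the one of radius $4e^w$. This gives the monotonicity and the bounds.

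To prove \eqref{eq:lin}, apply \eqref{eq:Vchart} to the discs $\gamma+e^h(t+e^\tau y)$, for $|y|\le1$. Take the supremum over $y$, then the maximum with the harmonic function $\re h+\tau$. Finally integrate against $\chi$, which is radial in $t$.

We can write
\[
W_i(x,w)=\int m_i(y,w')\,\chi\big(e^{-w}(y-x),w'-w\big)e^{-2nw}\,dy\,dw'.
\]
So $W_i$ is smooth. If $e^{-2w}|v|^2+|\mu|^2=1$, the function $\Psi(\zeta)=W_i(x+\zeta v,w+\re\zeta\mu)$ has third derivatives $O(|w|)$ on $\D_{1/2}$. Apply \eqref{eq:lin} on the circle $|\zeta|=\rho$, where $\rho=e^{w/2}$. By Taylor's formula,
\[
\tfrac14\rho^2\Delta\Psi(0)\ge-C\rho e^w-C\rho^3|w|.
\]
Hence $\Delta\Psi(0)\ge-Ce^{w/3}$. This bounds the Levi form of $W_i(x,\re h)$ from below, and proves \eqref{eq:hess}.

With $v=0$, we see that $W_i+Ce^{w/3}$ is convex in $w$, and hence so is $W+Ce^{w/3}$. The former lies between $w$ and a constant, so its slope is bounded for $w\le w_0-1$. Therefore
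\[
W_i(x,w)\le W_j(x,w+2C_0)\le W_j(x,w)+C.\qedhere
\]
\end{proof}

\subsection*{Trick 2: Estimate One Step}
From now on $0<\epsilon\le e^{w_0}$, and constants do not depend on $\epsilon$.

\begin{lem}\label{lem:step}
There is a constant $C_2$ with the following property. Let $f$ be a disc and let $s\in[1/8,1/4]$. Let $\varphi\le\log\epsilon$ be continuous on $\Db$ and subharmonic in $\D$, and suppose that $dd^c\varphi$ has bounded density and mass $\mu$. Put
\[
\delta=W(f(0),\varphi(0))-\int_\T W\big(f(s\zeta),\varphi(s\zeta)\big)\,d\sigma-T_{f(s\,\cdot)}(\eta).
\]
\begin{enumerate}
\item[(a)] If $\int_\T\varphi(s\zeta)\,d\sigma-\varphi(0)\ge C_2(\|T_f\|+1)$, then $\delta\le CL_f+C\epsilon(\|T_f\|+\mu+1)$.
\item[(b)] If $\|A_f\|\le\hbar$, then $\delta\le CL_f+C\epsilon(\mu+1)$.
\item[(c)] If $\|A_f\|\le\hbar$ and $\varphi$ is harmonic, then $\delta\le CL_f+C\int_\D dd^ce^{\varphi/3}$.
\end{enumerate}
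\end{lem}

\begin{proof}
Let $h$ be holomorphic in $\D_s$, with $\re h=\varphi$ on $|z|=s$. It is continuous up to the boundary, because $\varphi$ is $C^1$ in $\D$. We have $|e^h|\le\epsilon$, and we claim that
\begin{equation}\label{eq:outer}
\int_{\D_s}|(e^h)'|\frac{dA}{|z|}\le C\epsilon(\mu+1).
\end{equation}
By the Riesz decomposition of $\varphi$ in $\D$, we can write $h=h_0-\int h_b\,dd^c\varphi(b)$. Here $h_0$ is holomorphic in $\D$ with $\re h_0\le\log\epsilon$, and $h_b$ is holomorphic in $\D_s$ with $\re h_b=G(\cdot,b)$ on $|z|=s$. Thus $\re h_b\ge0$. Also $|h_b'|\le C+|z-b^*|^{-1}$, where $b^*$ is whichever of $b$ and $s^2/\bar b$ lies outside $\D_s$. So $\int_{\D_s}|h_b'|\,dA/|z|\le C$. Since $|(e^{h_0})'|\le C\epsilon$ on $\D_s$, the claim follows.

\smallskip
(a) Let $\dist(y,f(0))\le e^{\varphi(0)+C_0}$. If $C_2$ is large, Lemma~\ref{lem:spray}(c) gives $y=\Gamma(0,t)$ with $|t|<e^{\re h(0)-C_0}$. Put
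\[
\gamma(z)=\Gamma\big(z,te^{h(z)-h(0)}\big),\qquad z\in\Db_s.
\]
On $|z|=s$ we have $\dist(\gamma,f)\le e^{\varphi-C_0}$, and hence $V\circ\gamma\le W(f,\varphi)$. With $p=\epsilon+|(e^h)'|$, Lemma~\ref{lem:spray}(a) and (b) give
\[
|\gamma'|\le C(|f'|+p),\qquad
\gamma^*\eta-f^*\eta\le C\big(\epsilon|f'|^2+p|f'|+p^2\big)dA\le C\big(\epsilon|f'|^2+p^2/\epsilon\big)dA.
\]
Jensen's formula for $|e^h|^2$ gives $\int_{\D_s}\log(s/|z|)\,p^2dA\le C\epsilon^2$. So \eqref{eq:V} and \eqref{eq:outer} yield
\[
V(y)\le\int_\T W(f,\varphi)(s\zeta)\,d\sigma+T_{f(s\,\cdot)}(\eta)+CL_f+C\epsilon(\|T_f\|+\mu+1).
\]
The number $\varphi(0)+C_0$ obeys the same bound if $C_2$ is large, because $W(f,\varphi)\ge\varphi$ and $|T_{f(s\,\cdot)}(\eta)|\le C\|T_f\|$. Hence $m(f(0),\varphi(0)+C_0)$ obeys it, and so does $W(f(0),\varphi(0))$.

\smallskip
(b) By \eqref{eq:reg} and \eqref{eq:reg2}, $|T_{f(s\,\cdot)}(\eta)|\le CL_f$. Moreover $f(\D_{1/2})$ lies in the domain of $W_i$ whenever it meets $\supp\theta_i$. Since $|W_i-W_j|\le C$ and $\sum\theta_i=1$, on $\Db_s$ we have
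\[
\sum_i\theta_i(f(0))\,W_i(f,\varphi)\le W(f,\varphi)+CL_f.
\]
So it suffices to estimate each $W_i$ separately. Since $\varphi(0)\le\re h(0)$, the assertion follows from monotonicity, \eqref{eq:lin} and \eqref{eq:outer}.

\smallskip
(c) Now $h$ is holomorphic in $\D$, with $\re h=\varphi$. Put
\[
g=e^{h/6},\qquad\beta=\sup\nolimits_{\D_{1/2}}|g|\le1,\qquad q=\sup\nolimits_{\D_{1/2}}|g'|.
\]
Since $|g|^2=e^{\varphi/3}$, we have $q^2\le C\int_\D dd^ce^{\varphi/3}$. As in (b), inequality \eqref{eq:lin} gives $\delta\le C(L_f+\beta^5q)$. This suffices if $\beta^5q\le\max\{L_f,2q^2\}$.

Otherwise $q<\beta/2$, so $|g|\ge\beta/2$ on $\D_{1/2}$. Also $|f'|\le CL_f\le C\beta^5q$ there. Then \eqref{eq:hess} gives
\[
\Delta\big[W_i(f,\varphi)\big]\ge-C\big(|g|^{-10}|f'|^2+|g'|^2\big)\ge-Cq^2\qquad\text{on }\D_{1/2}.
\]
By Jensen's formula, $\delta\le C(L_f+q^2)$.
\end{proof}

\subsection*{Trick 3: Choose the Scale along the Disc}
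Let $f$ be any disc, and let $d\lambda=dA/(1-|z|^2)^2$. For $a\in\D$, put
\[
B_a=\tau_a(\D_{1/2}),\qquad f_a(z)=f(\tau_a(z/2)).
\]
Let $B_a^*$ be the hyperbolic disc concentric with $B_a$, of three times its radius, and put $\mathsf A(a)=\int_{B_a^*}f^*\omega$. A change of variables gives
\begin{equation}\label{eq:local}
T_{f_a}(\eta)=\int_{B_a}\log\frac1{2|\tau_a^{-1}z|}\,f^*\eta,\qquad
L_{f_a}\le C\int_{B_a}\frac{(1-|z|^2)|f'|}{|\tau_a^{-1}z|}\,d\lambda.
\end{equation}
If $k\ge0$ is radial and integrable, with compact support in $\D$, then $\int G(a)k(\tau_a^{-1}z)\,d\lambda(a)\le C_kG(z)$, because $G$ is superharmonic. Also $G(z)\le C(1-|z|^2)/|z|$. Hence Fubini's theorem gives, for any positive measure $\nu$ on $\D$,
\begin{equation}\label{eq:sums}
\begin{gathered}
\int G(a)\,\nu(B_a^*)\,d\lambda(a)\le C\int G\,d\nu,\\
\int G(a)\|T_{f_a}\|\,d\lambda(a)\le C\|T_f\|,\qquad
\int G(a)L_{f_a}\,d\lambda(a)\le CL_f.
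\end{gathered}
\end{equation}

Call $a$ \emph{active} if $\|A_{f_a}\|>\hbar$. Let $\Omega\Subset\D$ be the union of the discs $B_a$ with $a$ active. For a constant $K$, define
\[
\nu=K\,\mathbf 1_\Omega\,(f^*\omega+\mathsf A\,\lambda),\qquad
\varphi(z)=\log\epsilon-\int G(z,b)\,d\nu(b),\qquad \varphi_a(z)=\varphi(\tau_a(z/2)).
\]
If $a$ is active, then $B_a\subset\Omega$ and $\mathsf A\ge\|A_{f_a}\|$ on $B_a$. So, for $s\in[1/8,1/4]$,
\[
\int_\T\varphi_a(s\zeta)\,d\sigma-\varphi_a(0)\ge K\big(\|T_{f_a(s\,\cdot)}\|+\|A_{f_a}\|/C\big).
\]
On the other hand $\|T_{f_a}\|+1\le\|T_{f_a(s\,\cdot)}\|+C\|A_{f_a}\|$. We can therefore fix $K$, independently of $f$ and $\epsilon$, so that Lemma~\ref{lem:step}(a) applies to $(f_a,\varphi_a)$ at every active $a$. By \eqref{eq:sums},
\begin{equation}\label{eq:phi0}
\log\epsilon-\varphi(0)=\int G\,d\nu\le C\|T_f\|.
\end{equation}

If $a$ is not active, we apply Lemma~\ref{lem:step}(b) when $B_a$ meets $\Omega$, and Lemma~\ref{lem:step}(c) when it does not. Whenever $B_a$ meets $\Omega$, we have $1\le\mathsf A(a)/\hbar$. So in all three cases the quantity $\delta$ for $(f_a,\varphi_a)$ is at most
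\[
\mathcal E(a)=CL_{f_a}+C\epsilon\big(\|T_{f_a}\|+\nu(B_a)+\mathsf A(a)\big)+C\int_{B_a}dd^ce^{\varphi/3}.
\]
The measure $dd^ce^{\varphi/3}$ is positive, and $\int G\,dd^ce^{\varphi/3}\le1$ by Jensen's formula. Thus \eqref{eq:sums} and \eqref{eq:phi0} give
\begin{equation}\label{eq:error}
\mathcal E(0)+\int G\,\mathcal E\,d\lambda\le C\big(L_f+\epsilon\|T_f\|+1\big).
\end{equation}

\subsection*{Trick 4: Add Up the Steps along a Random Walk}
Define a Markov operator on $\D$ by
\[
Pv(a)=8\int_{1/8}^{1/4}\int_\T v\big(\tau_a(s\zeta/2)\big)\,d\sigma\,ds.
\]
Its kernel with respect to $\lambda$ is $p(\tau_a^{-1}z)$, where $p$ is bounded, radial and supported in $\Db_{1/8}$. In particular the kernel is symmetric, and $PG\le G$. We have
\[
G(z)-P^2G(z)=\int\log^+(|b|/|z|)\,P^2(0,db).
\]
This is bounded below by a positive constant on $\Db_{1/8}$, since $P^2(0,\cdot)$ charges the exterior of that disc. Hence $p\le C(G-P^2G)$, and a telescoping sum gives
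\begin{equation}\label{eq:visits}
\sum_{k\ge1}P^k(0,\cdot)=\sum_{k\ge0}(P^kp)\,\lambda\le CG\,\lambda.
\end{equation}

Let $u_\eta(z)=\int G(z,b)\,f^*\eta(b)$ and $v=W(f,\varphi)-u_\eta$. By Jensen's formula, Trick 3 says that $v\le Pv+\mathcal E$. Iterating, and using $W\le0$, we get
\[
v(0)\le P^k|u_\eta|(0)+\sum_{j<k}P^j\mathcal E(0).
\]
By \eqref{eq:visits}, the mass that $P^k(0,\cdot)$ gives to any compact subset of $\D$ tends to $0$. As $u_\eta$ is continuous on $\Db$ and vanishes on $\T$, the first term tends to $0$. Combining \eqref{eq:phi0}, \eqref{eq:error} and \eqref{eq:visits}, we obtain, for every disc $f$,
\begin{equation}\label{eq:key}
W\big(f(0),\,\log\epsilon-C\|T_f\|\big)\le T_f(\eta)+C\big(L_f+\epsilon\|T_f\|+1\big).
\end{equation}

\subsection{Proof of Proposition~\ref{pro:poles}}
Let the radii $r_j$ generate $\cT$, and put $t_j=\|T_{F(r_j\cdot)}\|\to\infty$. Fix $z_0\in\C$, and consider the discs $f_j(z)=F(r_j\tau_{z_0/r_j}(z))$, which are centered at $x=F(z_0)$.

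Passing to $f_j$ moves the pole of the Green function of $\D_{r_j}$ from $0$ to $z_0$. By Harnack's inequality, the ratio of the two Green functions is as close to $1$ as we wish outside a large disc independent of $j$. That disc contributes $O(1)$ to the difference. The gradient of the new Green function is at most $2/|z-z_0|$ for large $j$. Therefore
\[
T_{f_j}/t_j\to\cT,\qquad L_{f_j}\le4L_{F(r_j\cdot)}+O(1)=o(t_j).
\]
Fix $\epsilon$ with $C\epsilon\le|\cT(\eta)|/2$, where $C$ is the constant in \eqref{eq:key}, and put $c=|\cT(\eta)|/3C$. Then \eqref{eq:key} gives $W(x,w_j)\le cw_j$ along a sequence $w_j\to-\infty$.

Since $W+Ce^{w/3}$ is convex in $w$ and bounded above, it follows that $W(x,w)\le cw+C'$ for all $w\le w_0$. The constants $c$ and $C'$ do not depend on $x\in F(\C)$. Finally, $V(y)\le W(x,\log\dist(y,x)+C_0)$ for $y$ near $x$, and $V\le0$ everywhere. The proposition follows. \qed

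\subsection{The Projective Case}
Now let $X$ be projective and let $F$ be Zariski dense. Keep the hypothesis of Proposition~\ref{pro:poles}, and fix $x_0\in X$. By Proposition~\ref{pro:dual}, the proof of Theorem~\ref{thm:dense} will be complete once we show that $V(x_0)=-\infty$. The idea is to join $x_0$ to many poles of $V$ by a curve of small degree.

Embed $X$ by the complete linear system of the $d$-th power of a very ample line bundle. Write the ambient space as $\PP^{N+n-1}$, so that $N\asymp d^n$. Cut $X$ successively by $n-1$ general hyperplanes through $x_0$. By Bertini's theorem each section is smooth and connected, and it spans the linear space that cuts it out.

Consider the tuples $(p_1,\dots,p_N)\in X^N$ such that $x_0,p_1,\dots,p_N$ span an $N$-plane transverse to $X$. They form a Zariski open set, which is nonempty by the previous paragraph. It therefore meets $F(\C)^N$. We obtain a smooth connected curve $\Sigma\subset X$ through $x_0$ and through $N$ further points $p_j\in F(\C)$. By adjunction, its area $\mathsf a$ and its genus $\mathsf g$ satisfy
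\[
\mathsf a=O(d^{n-1}),\qquad\mathsf g=O(d^n).
\]

Let $H$ be a function on $\Sigma$ with $dd^cH=N^{-1}\sum_j\delta_{p_j}-\delta_{x_0}$. Near each $p_j$ there is a coordinate $y$ in which $H=N^{-1}\log|y|$. Below, the terms $O(1)$ and $o(1)$ refer to $\tau\to\infty$ and may depend on $\Sigma$. By Proposition~\ref{pro:poles},
\begin{equation}\label{eq:VH}
V\le cNH+O(1)\quad\text{on }\Sigma.
\end{equation}

For large $\tau$, the domain $\Sigma_\tau=\{H>-\tau\}$ is the complement of the discs $|y|\le r$, where $r=e^{-N\tau}$. Its Green function with pole $x_0$ is $H+\tau$. Let $\pi\colon\D\to\Sigma_\tau$ be the universal covering with $\pi(0)=x_0$. By Myrberg's theorem \cite[Chapter XI]{Tsu59},
\[
H(x)+\tau=\sum_{\pi(z)=x}G(z).
\]
In particular $(H+\tau)\circ\pi$ is a Green potential on $\D$, so its circle means tend to $0$. Moreover
\[
\|T_\pi\|=\int_{\Sigma_\tau}(H+\tau)\,\omega=\tau(\mathsf a+o(1)).
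\]

Let $ds$ be the length element of $\omega$ on $\Sigma$, and let $ds_\tau$ be the Poincar\'e length element of $\Sigma_\tau$. The latter decreases to the Poincar\'e element $ds_\infty$ of $\Sigma\setminus\{p_1,\dots,p_N\}$. Since $ds/ds_\infty$ is bounded, $|\pi'|=O(1)$ on $\D_{1/2}$. For $|z|\ge1/2$ we have $1/|z|\le CG(z)/(1-|z|^2)$. Hence
\[
L_\pi\le O(1)+C\int_{\Sigma_\tau}(H+\tau)\,ds\,ds_\tau,
\]
where the product of two conformal length elements is an area form.

Near $p_j$ we have $ds_\tau\le2|dy|/(|y|-r)$ and $H+\tau\le\min\{\tau,(|y|-r)/r\}$. Thus $\tau^{-1}(H+\tau)\,ds_\tau\le4|dy|/|y|$ there, and $1/|y|$ is integrable. Dominated convergence, Cauchy--Schwarz and Gauss--Bonnet now give
\[
\limsup_{\tau\to\infty}\frac{L_\pi}{\tau}\le C\int_\Sigma ds\,ds_\infty\le C\sqrt{2\pi\mathsf a\,(2\mathsf g-2+N)}.
\]
Apply \eqref{eq:V} to $\pi(s\,\cdot)$, use \eqref{eq:VH}, and let $s\to1$. We obtain
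\[
V(x_0)\le\tau\Big(C\mathsf a+C\sqrt{\mathsf a\,(2\mathsf g-2+N)}-cN+o(1)\Big).
\]
The positive terms in the bracket are $O(d^{n-1/2})$, while $N\asymp d^n$. Fix $d$ large and let $\tau\to\infty$. Then $V(x_0)=-\infty$, which completes the proof of Theorem~\ref{thm:dense}. \qed

\section{\bf Proof of the Main Theorem}\label{sec:main}

\subsection{Technical preparations}
Consider a set $\mathcal U$ of discs $h$ defined by finitely many conditions $\cost_j(h)<0$, possibly none, and by one condition $\sup_K\dist(h,f)<\delta$. Here $f$ is a given disc and $K\subset\D$ is compact. By Lemma~\ref{lem:glue}(a), if we attach a fixed family of discs to some $h\in\mathcal U$ along a sufficiently short arc, then the resulting discs $h_k$ lie in $\mathcal U$ for large $k$.

\begin{lem}\label{lem:reach}
If $\mathcal U\ne\emptyset$, then $\bigcup_{h\in\mathcal U}h(\T)$ is dense in $X$.
\end{lem}

\begin{proof}
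Let $Y$ be the closure of this union, and let $O$ be a coordinate ball meeting $Y$. Choose $h\in\mathcal U$ and $\zeta\in\T$ with $h(\zeta)\in O$. The ball is homogeneous, so any $y\in O$ lies on the boundary of a disc centered at $h(\zeta)$. Attach this disc along a short arc around $\zeta$, with $\chi(\zeta)=1$. By Lemma~\ref{lem:glue}(c), $y\in Y$. So $Y$ is open, closed and nonempty.
\end{proof}

\subsection{An Open and Dense Condition}
Assume now that $X$ has the Runge approximation property on discs. Applying it on a slightly larger disc, we see that entire curves approximate every disc in $C^1(\Db)$.

Let $\cS\in\Ahl(X)$, $\cT\in\Mov(X)$ and $q\ge1$. Consider the following conditions on a disc $h$, for all $i\le q$:
\begin{align}
\big|T_h(\eta_i)-\cT(\eta_i)\|T_h\|\big|&<\|T_h\|/q,& L_h&<\|T_h\|/q,\label{eq:N}\\
\big|A_h(\eta_i)-\cS(\eta_i)\|A_h\|\big|&<\|A_h\|/q,& \ell_h&<\|A_h\|/q.\label{eq:A}
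\end{align}
Let $\mathcal G(\cS,\cT,q)$ be the set of $F\in\mathcal O(\C,X)$ such that $F(R\,\cdot)$ satisfies \eqref{eq:N} and \eqref{eq:A} for some $R\ge q$. This set is open.

\medskip\noindent{\bf Claim.} $\mathcal G(\cS,\cT,q)$ is dense.

\begin{proof}
Fix $F_0\in\mathcal O(\C,X)$, a compact set $K_0\subset\C$ and $\delta>0$. Take $R\ge q$ with $K_0\subset\D_R$, and put $f=F_0(R\,\cdot)$ and $K=K_0/R$. The conditions \eqref{eq:N} have the form $\cost_j(h)<0$, for finitely many costs $\cost_j$. Let $\mathcal U$ be the corresponding set of discs.

Since $\cT$ is movable, every point of $X$ is the center of discs whose costs $\cost_j$ are all as negative as we wish. Lemma~\ref{lem:select}, with very negative constants $\psi_j$, shows that $\mathcal U\ne\emptyset$.

Choose a disc $g$ satisfying \eqref{eq:A}, and a neighborhood $O$ of $g(0)$ such that all $g^x$, $x\in O$, satisfy \eqref{eq:A}. By Lemma~\ref{lem:reach}, some $h\in\mathcal U$ maps a point of $\T$ into $O$. Attach the family $g^x$ to $h$ along a short arc around this point, with $\chi=1$ on all but a very small proportion of the arc. For large $k$ the discs $h_k$ lie in $\mathcal U$. They also satisfy \eqref{eq:A}, by Lemma~\ref{lem:glue}(b).

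Approximate such an $h_k$ in $C^1(\Db)$ by an entire curve, and rescale by $R$. We get an element of $\mathcal G(\cS,\cT,q)$ within $\delta$ of $F_0$ on $K_0$.
\end{proof}

\subsection{The Generic Entire Curve}
Let $O\subset X$ be a nonempty open set. The curves meeting $O$ form an open subset of $\mathcal O(\C,X)$. This subset is dense, by Lemma~\ref{lem:reach} with no costs and by the Runge property. By Baire's theorem, a generic curve is dense in $X$. Ahlfors' lemma and Theorem~\ref{thm:dense} then show that $\Mov(X)\ne\emptyset$.

Let $\cS$ and $\cT$ run over countable dense subsets of $\Ahl(X)$ and $\Mov(X)$, and let $q$ run over the positive integers. By the Claim, a generic $F$ lies in all the sets $\mathcal G(\cS,\cT,q)$. A diagonal argument gives (3). Since $\Mov(X)\ne\emptyset$, this implies (1). Since $F$ is dense, (3) and Theorem~\ref{thm:dense} give (2). \qed

\section{\bf Homogeneous Manifolds and Blow-ups}\label{sec:hom}

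\subsection{Proof of Theorem~\ref{thm:hom}}
Compact homogeneous manifolds are Oka \cite{For17}, and $\Mov(X)\subset\Nev(X)$ by definition. By the Main Theorem, it suffices to prove the following two inclusions.

\medskip\noindent
{\bf $\Nev(X)\subset\Ahl(X)$.} This holds on any $X$; compare \cite{Cat25}. Let $f$ be a nonconstant disc and let $0<\delta<1$. Attach $f$ to the constant disc at $f(0)$, with $\chi(e^{i\theta})$ close in measure to $\delta^{\theta/2\pi}$, $0\le\theta<2\pi$. After multiplication by $\log(1/\delta)$, the two integrals in Lemma~\ref{lem:glue}(b) are close to
\[
\int_\delta^1A_{f(s\,\cdot)}\frac{ds}{s}\qquad\text{and}\qquad\int_\delta^1\ell_{f(s\,\cdot)}\frac{ds}{s}.
\]
These tend to $T_f$ and $L_f$ as $\delta\to0$. A diagonal argument gives the inclusion.

\medskip\noindent
{\bf $\Ahl(X)\subset\Mov(X)$.} Let $T_f(\eta)+ML_f$ be a cost with $V\not\equiv-\infty$. By Proposition~\ref{pro:dual}, we must show that $\cS(\eta)\ge0$ for every $\cS\in\Ahl(X)$.

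Averaging \eqref{eq:Vchart} over linear discs bounds $V(x)$ by a constant plus the mean of $V$ over a coordinate ball around $x$. As for subharmonic functions, this and connectedness give $V\in L^1(X)$.

Fix $\delta>0$ and put $\eta'=\eta+\delta\omega$. Take a smooth probability density on $\mathrm{Aut}(X)$, supported so near the identity that $\gamma^*\eta\le\eta'$ and $\gamma^*\omega\le4\omega$ on its support. The average $v(x)$ of $V(\gamma x)$ is smooth, because the action is transitive. Apply \eqref{eq:V} to $\gamma\circ f$ and average over $\gamma$. Since $v$ is Lipschitz, $\int v\circ f\,d\sigma-v(f(0))\le\mathrm{Lip}(v)L_f$. We obtain a constant $M'$ such that
\begin{equation}\label{eq:hom}
T_f(\eta')+M'L_f\ge0\qquad\text{for every disc }f.
\end{equation}
From here on, constants may depend on $\eta'$ and $M'$.

Let $f$ be a disc, and put $J=(1-|z|^2)|f'|$, so that $f^*\omega=J^2\lambda$. For $K\ge1$, let $S_K$ be the area of $f$ over $\{J\le K\}$. In the spirit of \cite{Duv08}, we show that this part of the area is small:
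\begin{equation}\label{eq:SK}
S_K\le C\|A_f\|/K^2+C_K\,\ell_f.
\end{equation}
Let $u$ be as in \eqref{eq:subh}. Hardy's inequality for $\tilde u=\min\{u,K^4\}$ gives
\[
K^8\lambda\{u\ge K^4\}\le C\int|\nabla\tilde u|^2dA=2\pi C\int\tilde u\,f^*\omega\le2\pi CK^4\|A_f\|.
\]
So the set $\{u\ge K^4\}$ contributes at most $C\|A_f\|/K^2$ to $S_K$.

By \eqref{eq:subh}, the square root of $|f'|e^{-C_1u}$ is subharmonic. By the Hardy--Littlewood theorem, the radial maximal function $\mathsf m$ of $|f'|e^{-C_1u}$ satisfies $\int\mathsf m\,d\sigma\le C\ell_f$. On $\{J\le K,\ u<K^4\}$ we have
\[
|f'(r\zeta)|\le\min\big\{e^{C_1K^4}\mathsf m(\zeta),\ K/(1-r)\big\}.
\]
Since $\int_0^\infty\min\{b,K/t\}^2dt=2Kb$, this set contributes at most $C_K\ell_f$. This proves \eqref{eq:SK}.

We now use the notation of Trick 3. By \eqref{eq:local} and Fubini's theorem,
\[
c_0A_f(\eta')=\int T_{f_a}(\eta')\,d\lambda(a)
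\]
for a universal constant $c_0>0$. Let $I=\{a:\mathsf A(a)>\hbar\}$, so that $\lambda(I)\le C\|A_f\|$. If $a\notin I$, then $J\le C$ on $B_a$ by \eqref{eq:reg}. So for large $K$ these points $a$ contribute at least $-CS_K$ to the integral.

For $a\in I$ we use \eqref{eq:hom}. By \eqref{eq:local}, $\int_IL_{f_a}d\lambda\le\int Jk\,d\lambda$, for a function $k$ with $0\le k\le C$ and $\int k\,d\lambda\le C\lambda(I)$. Moreover
\[
J\le\frac1K+\frac{J^2}K+KJ^2\,\mathbf 1_{\{J\le K\}}.
\]
So the set $I$ contributes at least $-C\|A_f\|/K-CKS_K$. Together with \eqref{eq:SK}, this gives
\[
A_f(\eta')\ge-C\|A_f\|/K-C_K'\,\ell_f.
\]
Hence $\cS(\eta')\ge-C/K$ for every Ahlfors current $\cS$. Letting $K\to\infty$ and then $\delta\to0$, we get $\cS(\eta)\ge0$. \qed

\subsection{Proof of Proposition~\ref{pro:blowup}}
The blow-up $X$ is a $\PP^1$-bundle over $\PP^{n-1}$, so it is Oka \cite{For17}. Let $E$ be the exceptional divisor. Take a line $\Lambda_1\subset E$, and a line $\Lambda_2$ of $\PP^n$ that avoids the blown-up point. The normalized integration currents $\cT_1$ and $\cT_2$ on these lines are Nevanlinna currents. Indeed, an affine parametrization of a line has $\|T\|\asymp\log r$ and $L=O(1)$.

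Let $\theta$ be a smooth form representing $c_1(\mathcal O(E))$. Then $\cT_1(\theta)<0$, because $E\cdot\Lambda_1=-1$. If $F(\C)\not\subset E$, the First Main Theorem gives $T_{F(r\cdot)}(\theta)\ge-O(1)$ as $r\to\infty$, so $F$ does not generate $\cT_1$. If $F(\C)\subset E$, all its currents are supported in $E$, so $F$ does not generate $\cT_2$. \qed

\section{\bf Open Problems}\label{sec:open}

We treat Zariski dense curves only on projective manifolds, because our argument uses complete intersections.

\begin{ques}
Let $X$ be a non-projective compact complex manifold, and let $F$ be an entire curve contained in no proper analytic subset. Is every Nevanlinna current generated by $F$ movable?
\end{ques}

By Proposition~\ref{pro:poles}, it would suffice to prove an analogue of Siu's theorem on Lelong numbers for functions satisfying \eqref{eq:V}.

\smallskip
Outside the homogeneous case, we describe $\Mov(X)$ only through discs and by duality. The obstruction in Proposition~\ref{pro:blowup} suggests the following.

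\begin{ques}
Is an Ahlfors current that gives no mass to proper analytic subsets always a movable Nevanlinna current?
\end{ques}

Finally, the Main Theorem concerns the largest possible set of currents.

\begin{ques}
Let $X$ have the Runge approximation property on discs. Is each $\cT\in\Mov(X)$ the only Nevanlinna current generated by some dense entire curve?
\end{ques}

\begin{thebibliography}{LSWZ26}

\bibitem[Ahl35]{Ahl35} L.~Ahlfors, \emph{Zur Theorie der \"Uberlagerungsfl\"achen}, Acta Math. 65 (1935).

\bibitem[BR03]{BR03} B.~Berndtsson and J.-P.~Rosay, \emph{Quasi-isometric vector bundles and bounded factorization of holomorphic matrices}, Ann. Inst. Fourier 53 (2003).

\bibitem[BS92]{BS92} S.~Bu and W.~Schachermayer, \emph{Approximation of Jensen measures by image measures under holomorphic functions and applications}, Trans. Amer. Math. Soc. 331 (1992).

\bibitem[Cat25]{Cat25} S.~Cattalani, \emph{Ahlfors currents and symplectic non-hyperbolicity}, arXiv:2504.10790.

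\bibitem[CFX25]{CFX25} Y.~Chen, J.~E.~Forn{\ae}ss and S.-Y.~Xie, \emph{Generating all Ahlfors currents by a single entire curve}, arXiv:2511.12473.

\bibitem[Dem94]{Dem94} J.-P.~Demailly, \emph{Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection}, Aspects Math. E26, Vieweg, 1994.

\bibitem[DF12]{DF12} B.~Drinovec Drnov\v{s}ek and F.~Forstneri\v{c}, \emph{The Poletsky--Rosay theorem on singular complex spaces}, Indiana Univ. Math. J. 61 (2012).

\bibitem[DGX26]{DGX26} Y.-H.~Du, B.~Guo and S.-Y.~Xie, \emph{Algebraic approximation and Oka maps for rationally connected fibrations}, arXiv:2609.11883.

\bibitem[DS95]{DS95} J.~Duval and N.~Sibony, \emph{Polynomial convexity, rational convexity, and currents}, Duke Math. J. 79 (1995).

\bibitem[Duv08]{Duv08} J.~Duval, \emph{Sur le lemme de Brody}, Invent. Math. 173 (2008).

\bibitem[For17]{For17} F.~Forstneri\v{c}, \emph{Stein Manifolds and Holomorphic Mappings}, 2nd ed., Springer, 2017.

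\bibitem[HX21]{HX21} D.~T.~Huynh and S.-Y.~Xie, \emph{On Ahlfors currents}, J. Math. Pures Appl. 156 (2021).

\bibitem[LSWZ26]{LSWZ26} Y.~Li, H.~Sun, Z.~Wang and X.~Zhou, \emph{Disc functionals and rational curves}, arXiv:2611.30833.

\bibitem[Mag11]{Mag11} B.~S.~Magn\'usson, \emph{Extremal $\omega$-plurisubharmonic functions as envelopes of disc functionals}, Ark. Mat. 49 (2011).

\bibitem[McQ98]{McQ98} M.~McQuillan, \emph{Diophantine approximations and foliations}, Publ. Math. IH\'ES 87 (1998).

\bibitem[MS12]{MS12} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[Nev25]{Nev25} R.~Nevanlinna, \emph{Zur Theorie der meromorphen Funktionen}, Acta Math. 46 (1925).

\bibitem[OT87]{OT87} T.~Ohsawa and K.~Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987).

\bibitem[Pol93]{Pol93} E.~A.~Poletsky, \emph{Holomorphic currents}, Indiana Univ. Math. J. 42 (1993).

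\bibitem[Ros03]{Ros03} J.-P.~Rosay, \emph{Poletsky theory of disks on holomorphic manifolds}, Indiana Univ. Math. J. 52 (2003).

\bibitem[Roy74]{Roy74} H.~L.~Royden, \emph{The extension of regular holomorphic maps}, Proc. Amer. Math. Soc. 43 (1974).

\bibitem[Tsu59]{Tsu59} M.~Tsuji, \emph{Potential Theory in Modern Function Theory}, Maruzen, 1959.

\bibitem[WM57]{WM57} N.~Wiener and P.~Masani, \emph{The prediction theory of multivariate stochastic processes, I}, Acta Math. 98 (1957).

\bibitem[WX25]{WX25} H.~Wu and S.-Y.~Xie, \emph{Entire curves generating all shapes of Nevanlinna currents}, arXiv:2311.10667.

\bibitem[Xie24]{Xie24} S.-Y.~Xie, \emph{Entire curves producing distinct Nevanlinna currents}, arXiv:2309.04690.

\end{thebibliography}
\end{document}
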